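# Real Sheets, Sorting and Transcendental Operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The real RAM of computational geometry may be equipped with roots of arbitrary order, trigonometric functions, the exponential and the logarithm. The classical lower bounds for sorting do not cover this instruction set. We determine the complexity of sorting in this model. Sorting $n$ real numbers requires $\lceil\log_2 n!\rceil$ sign tests, logarithms and root extractions, even if all single-valued analytic operations are free, and this number is exact. The running time is therefore $\Theta(n\log n)$. The same order holds for the area of a convex hull and for the length of a Euclidean minimum spanning tree.

The proof continues the computation to the complex domain and retains only the components that carry real points. A logarithm may create infinitely many components, but at most two of them are real.

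This count fails for the arctangent and for rounding. For computation trees with arbitrary piecewise differentiable binary operations, including these two, we prove the lower bound $\Omega(n\log n/\log\log n)$.

## 1 Introduction

We consider the problem of sorting $n$ real numbers on the real RAM of Preparata and Shamos [12]. Besides arithmetic, comparisons and indirect addressing, this machine may use $k$-th roots, trigonometric functions, $\exp$ and $\log$ at unit cost. Many geometric algorithms are regarded as optimal because sorting reduces to the problems they solve. However, Ben-Or's $\Omega(n\log n)$ bound [3] is proved for algebraic operations of bounded degree. The question is whether the remaining operations make sorting faster. To our knowledge, no superlinear lower bound has been published for the full instruction set.

Counting the outcomes of comparisons does not answer this question. Since $|y|=\exp(\frac12\log y^2)$ for $y\ne0$, a sorting network can be simulated on distinct inputs without any test. The topological method also loses its strength, because Bézout's inequality must be replaced by Khovanskii's bound [8], whose exponent is quadratic in the number of operations. In this way Grigoriev and Vorobjov [6] obtained the bound $\Omega(\sqrt{\log N})$ for testing membership in a polyhedron with $N$ faces by means of elementary transcendental functions. For $N=n!$ this is less than the length of the input.

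We use analytic continuation instead. When all operations are single-valued, the identity theorem shows that one computation path cannot serve two different orders; for arithmetic operations see Friedman [4]. Shamos and Yuval [13] obtained lower bounds on the number of square roots by counting sheets of Riemann surfaces. Grigoriev, Singer and Yao [5] showed that exponentials and logarithms do not reduce the number of radical steps needed for algebraic functions.

In our situation the number of complex components is not bounded in terms of the number of operations. We therefore discard, after every step, the components without real points. For algebraic varieties this device appears in Bank, Giusti, Heintz and Mbakop [2]. We show that at most two components survive a logarithm or a root, which gives our first result:

*A real RAM that sorts $n$ numbers performs, on some input, at least $\lceil\log_2 n!\rceil$ sign tests, logarithms and root extractions. This holds even if arithmetic, $\exp$, $\sin$, $\cos$, all other meromorphic functions and indirect addressing are free. With these free operations, the bound is attained on pairwise distinct inputs.*

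Rounding behaves differently, and so does the arctangent, which simulates rounding when combined with the tangent. With integer division, integers can be sorted in a linear number of operations (Paul and Simon [11], Kirkpatrick and Reisch [9]). Han [7] sorts real numbers in time $O(n\sqrt{\log n})$ on a RAM that can convert them to integers. Our second result shows that, for real inputs, no such speedup is possible unless computed values are used as addresses:

*A computation tree that sorts $n$ real numbers has height at least $(\frac12-o(1))\,n\log n/\log\log n$. This holds even if it uses arbitrary tests and arbitrary piecewise differentiable functions of two arguments, such as the floor function and the inverse trigonometric functions.*

The second proof differentiates the computation, as in Abelson [1]. It then uses a dimension count in the manner of Shoup and Smolensky [14], applied to products of minors rather than products of entries.

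We do not know whether the factor $\log\log n$ in the second result can be removed. Both results concern the computation of functions. We make no claim about decision problems such as element distinctness.

## 2 Real Sheets and Minors

A subset of $\mathbb R^n$ is called *null* if it has Lebesgue outer measure zero. For a permutation $\pi$ of $\{1,\dots,n\}$, let $P_\pi$ be the matrix of the map $x\mapsto(x_{\pi(1)},\dots,x_{\pi(n)})$. We assume $n\ge2$ when speaking of permutations.

**Definition 1.** A *real sheet* over $\mathbb C^n$ is a triple $(M,\sigma,p)$, where

- $M$ is a connected, second countable complex manifold of dimension $n$,
- $\sigma$ is an antiholomorphic involution of $M$,
- $p:M\to\mathbb C^n$ is locally biholomorphic and satisfies $p\circ\sigma=\bar p$.

The fixed points of $\sigma$ are the *real points*, and they form the set $M(\mathbb R)$. A holomorphic map $f:M\to\mathbb C^m$ is *real* if $f\circ\sigma=\bar f$.

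**Remark 2.** The basic example is $\mathbb C^n$ with complex conjugation and $p=\mathrm{id}$. Only $M$ is required to be connected. The set $M(\mathbb R)$ may have infinitely many components, and we shall never count them.

**Lemma 3.** *Let $(M,\sigma,p)$ be a real sheet.*

*(i) If $Z\ne M$ is a closed analytic subset with $\sigma(Z)=Z$, then $M\setminus Z$ is a real sheet.*

*(ii) If $f$ is holomorphic on $M$ and not identically zero, then $p(\{z\in M(\mathbb R): f(z)=0\})$ is null.*

**Proof.** Statement (i) is the standard fact that a proper closed analytic subset does not disconnect a connected complex manifold.

For (ii), let $z\in M(\mathbb R)$. Then $p(z)\in\mathbb R^n$. Choose a neighbourhood $U$ of $z$ that $p$ maps biholomorphically onto a ball $B$ centred at $p(z)$. Since $M$ is connected, the function $g=f\circ(p|_U)^{-1}$ is not identically zero. Its Taylor series at $p(z)$ is therefore nonzero, so $g$ restricts to a nonzero real-analytic function on $B\cap\mathbb R^n$. The zero set of this restriction is null, and it contains the images of all real zeros of $f$ in $U$. Countably many such neighbourhoods cover $M(\mathbb R)$. $\Box$

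The next proposition is the main step towards our first result.

**Proposition 4.** *Let $(M,\sigma,p)$ be a real sheet, and let $u$ be a real holomorphic function on $M$ without zeros. Let $\widehat M$ be one of the manifolds*

$$\{(z,w)\in M\times\mathbb C: e^w=u(z)\},\qquad \{(z,w)\in M\times\mathbb C: w^k=u(z)\},$$

*where $k\ge1$ is arbitrary. Put $\hat\sigma(z,w)=(\sigma(z),\bar w)$ and $\hat p(z,w)=p(z)$.*

*Then at most two connected components of $\widehat M$ contain a fixed point of $\hat\sigma$. Each of them is a real sheet, on which $w$ and the pullbacks of the real functions of $M$ are real.*

**Proof.** Since $u$ is real, $\hat\sigma$ is an antiholomorphic involution of $\widehat M$. Since $u$ has no zeros, the projection $\widehat M\to M$ is an unramified covering. Define

$$\tau(z,w)=(z,\,w+2\pi i)\qquad\text{or}\qquad\tau(z,w)=(z,\,e^{2\pi i/k}w),$$

according to the case. In both cases

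$$\hat\sigma\circ\tau=\tau^{-1}\circ\hat\sigma .\tag{1}$$

The powers of $\tau$ act transitively on each fibre. As $M$ is connected, every component of $\widehat M$ meets every fibre. Hence the powers of $\tau$ act transitively on the components.

A component containing a fixed point is stable under $\hat\sigma$. Suppose there is such a component $N_0$, and put $N_a=\tau^a(N_0)$. The stabilizer of $N_0$ is a subgroup $g\mathbb Z$ of $\mathbb Z$, where $g\ge0$. Thus the components are indexed bijectively by $a\in\mathbb Z/g\mathbb Z$. By (1),

$$\hat\sigma(N_a)=\tau^{-a}\hat\sigma(N_0)=N_{-a}.$$

So $N_a$ is stable only if $2a=0$. This equation has at most two solutions in a cyclic group.

A stable component, with the restrictions of $\hat\sigma$ and $\hat p$, satisfies Definition 1. The assertion about real functions follows from the definition of $\hat\sigma$. $\Box$

**Remark 5.** Two components do occur. For $M=\mathbb C\setminus\{0\}$ and $e^w=z^2$, they are given by $e^{w/2}=z$ and $e^{w/2}=-z$. They correspond to the two branches of $|z|$ on the real line.

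For the arctangent the deck transformation is $w\mapsto w+\pi$. It commutes with conjugation, so (1) fails and every component may be real.

For our second result we need a statement about linear computations with adjustable coefficients.

**Definition 6.** A *linear scheme* with $n$ inputs is a sequence $Y_1,\dots,Y_N$ of linear forms in $X_1,\dots,X_n$. We require $Y_j=X_j$ for $j\le n$. Each later step is either

- *fixed*: $Y_j=\sum_{l<j}c_{jl}Y_l$ with given real numbers $c_{jl}$, or
- *adjustable*: $Y_j=A_jY_k+B_jY_l$ with $k,l<j$ and two new indeterminates $A_j,B_j$.

A list of $n$ of the forms is designated as the output. Its coefficient matrix $J$ has entries in $\mathbb R[A,B]$. The scheme *realizes* $\pi$ if $J(a,b)=P_\pi$ for some real values $(a,b)$ of the indeterminates.

From now on put

$$r=\lceil\log_2n\rceil,\qquad \beta=\binom{r+2}{2}.$$

**Proposition 7.** *A linear scheme with $s$ adjustable steps realizes at most $\beta^s$ permutations.*

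**Proof.** We first show that every minor of $J$ has total degree at most one in each pair $(A_j,B_j)$. This is a form of Lindström's lemma [10].

Write the scheme as $Y=LY+EX$, with output $CY$. Here $L$ is strictly lower triangular, and $E$ and $C$ are constant matrices. Then $\det(I-L)=1$ and $J=C(I-L)^{-1}E$.

Let $S$ and $S'$ be subsets of $\{1,\dots,n\}$ of equal size. Let $C_S$ consist of the rows of $C$ indexed by $S$, and let $E_{S'}$ consist of the columns of $E$ indexed by $S'$. Taking the Schur complement gives

$$\det J_{S,S'}=\pm\det\begin{pmatrix}I-L&E_{S'}\\ C_S&0\end{pmatrix}.$$

On the right, $A_j$ and $B_j$ occur only in row $j$, and they occur there with degree one. This proves the assertion.

For $0\le h<r$, let $S_h$ be the set of those $k\in\{1,\dots,n\}$ for which the $h$-th binary digit of $k-1$ is one. For each permutation $\pi$ define

$$D_\pi=\prod_{h=0}^{r-1}\det J_{S_h,\,\pi(S_h)}\in\mathbb R[A,B].$$

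This polynomial has total degree at most $r$ in each of the $s$ pairs. All the $D_\pi$ therefore lie in a vector space of dimension $\beta^s$.

The minor of $P_\rho$ with rows $S$ and columns $S'$ equals $\pm1$ if $\rho(S)=S'$, and it is zero otherwise. Suppose that $\rho(S_h)=\pi(S_h)$ for all $h$. Then, for every $j$, the numbers $\rho^{-1}(j)-1$ and $\pi^{-1}(j)-1$ have the same binary digits, so $\rho=\pi$.

For each realized permutation $\rho$, choose a point $(a_\rho,b_\rho)$ with $J(a_\rho,b_\rho)=P_\rho$. We have shown that

$$D_\pi(a_\rho,b_\rho)=\begin{cases}\pm1&\text{if }\pi=\rho,\\0&\text{otherwise.}\end{cases}$$

Hence the polynomials $D_\pi$ of the realized permutations are linearly independent, and there are at most $\beta^s$ of them. $\Box$

## 3 Computation Trees and Complexity

A *computation tree* is a rooted tree of finite height. At the root, the registers $y_1,\dots,y_n$ contain the input $x\in\mathbb R^n$. An operation node has one child and fills a new register with a function of earlier registers. A branching node selects one of its children. A leaf outputs a specified list of registers. If an instruction is undefined on its arguments, the computation has no output.

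Consider the open cones

$$C_\pi=\{x\in\mathbb R^n: x_{\pi(1)}<\dots<x_{\pi(n)}\}.$$

We say that a tree *sorts the order $\pi$* if the set of those $x\in C_\pi$ for which it outputs $P_\pi x$ is not null. A correct sorting algorithm sorts all $n!$ orders.

**Definition 8.** A *logarithmic tree* is a computation tree with the following kinds of inner nodes.

1. *Single-valued operations.* Such a node evaluates a function $g$ on any number $k\ge0$ of registers. Here $g$ is holomorphic on $\mathbb C^k\setminus Z_g$, the set $Z_g$ is closed, analytic and stable under conjugation, and $g(\bar y)=\overline{g(y)}$.
2. *Jumps.* The children are indexed by integers, and the content of a register selects the child. The instruction is undefined if this content is not the index of a child.
3. *Sign tests.* There are three children, selected by the sign of a register.
4. *Logarithms* of a positive register.
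5. *Real roots* $\sqrt[k]{y}$ of any order $k$, where $y\ge0$ if $k$ is even.

The *weight* of the tree is the largest number of nodes of kinds 3, 4 and 5 on a path.

Kind 1 includes real constants, arithmetic, $\exp$, $\sin$, $\cos$ and $\tan$. A power $y^v=\exp(v\log y)$ has weight one. Jumps describe indirect addressing through any register that contains an integer, however that integer was computed. Thus a real RAM with these operations and running time $t$ unfolds into a logarithmic tree of weight at most $t$.

**Lemma 9.** *For a logarithmic tree of weight $t$ with $m$ outputs, there are at most $2^t$ real sheets $(M_i,\sigma_i,p_i)$ with real holomorphic maps $F_i:M_i\to\mathbb C^m$ having the following property. For every input $x$ outside a null set, if the tree has an output on $x$, then this output equals $F_i(z)$ for some $i$ and some $z\in M_i(\mathbb R)$ with $p_i(z)=x$.*

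**Proof.** We prove the following more general statement. Let $v$ be a node at which $j$ registers are available, and let $t_v$ be the weight of its subtree. Let $(M,\sigma,p)$ be a real sheet with a real holomorphic map $f=(f_1,\dots,f_j)$. Then there are a null set $\mathcal N$ and at most $2^{t_v}$ real sheets $M'$, with projections $p'$ and real holomorphic maps $F'$, such that:

> If $z\in M(\mathbb R)$, $p(z)\notin\mathcal N$, and the computation started at $v$ with register contents $f(z)$ has an output, then this output is $F'(z')$ for a real point $z'$ of one of the sheets $M'$, with $p'(z')=p(z)$.

The lemma is the case where $v$ is the root, $M=\mathbb C^n$ and $f=\mathrm{id}$.

We use induction on the height of the subtree. At a leaf, take $M'=M$ and let $F'$ consist of the designated components of $f$. Now let $v$ be an inner node. In each case below, $\mathcal N$ also includes the finitely many null sets supplied by the induction hypothesis.

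*Single-valued operation.* Let $Z\subset M$ be the set where the arguments of $g$ lie in $Z_g$. It is closed, analytic and stable under $\sigma$. No real point of $Z$ leads to an output. If $Z=M$, there is nothing to prove. Otherwise $M\setminus Z$ is a real sheet by Lemma 3(i), and the new register is a real holomorphic function on it. Apply the induction hypothesis to the child.

In the remaining cases, let $u$ be the component of $f$ on which the node acts.

*Jump.* If $u$ is constant, then all real points select the same child or all of them fail. In the first case apply the induction hypothesis to that child. If $u$ is not constant, apply Lemma 3(ii) to $u-a$ for each $a\in\mathbb Z$. It follows that the real points at which the jump is defined project into a null set, which we take as $\mathcal N$.

*Sign test.* If $u\equiv0$, apply the induction hypothesis to the child for the sign zero. Otherwise include in $\mathcal N$ the projection of the real zeros of $u$, which is null by Lemma 3(ii). Apply the induction hypothesis, with the same $M$ and $f$, to the other two children. This gives at most $2\cdot2^{t_v-1}$ sheets.

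*Logarithm or root.* Suppose first that $u\equiv0$. A logarithm then gives no output. A root gives the constant zero, and we pass to the child.

Otherwise include in $\mathcal N$ the projection of the real zeros of $u$, and apply Proposition 4 to the real sheet $M\setminus\{u=0\}$. Let $z$ be a real point of this sheet at which the instruction is defined, and let $w\in\mathbb R$ be its result. Then $(z,w)$ is a fixed point of $\hat\sigma$. It therefore lies on one of the at most two real sheets given by the proposition. On each of them $(f,w)$ is a real holomorphic map. Applying the induction hypothesis to the child, once for each sheet, gives at most $2\cdot2^{t_v-1}$ sheets. $\Box$

We can now state our first complexity result.

**Theorem 10.** *A logarithmic tree of weight $t$ sorts at most $2^t$ orders. The least weight of a logarithmic tree that sorts all inputs with pairwise distinct entries is exactly $\lceil\log_2n!\rceil$.*

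*In particular, sorting has complexity $\Theta(n\log n)$ on the real RAM with roots of arbitrary order, $\sin$, $\cos$, $\tan$, $\exp$ and $\log$.*

**Remark 11.** The theorem also covers random inputs and randomized algorithms. For an input uniformly distributed in $[0,1]^n$, each order has probability $1/n!$. A tree of weight $t$ is therefore correct with probability at most $2^t/n!$. Averaging over the random choices of an algorithm preserves this bound.

**Proof of Theorem 10.** Take the sheets and maps of Lemma 9. Suppose that the tree sorts the order $\pi$. There are finitely many sheets, so for some $i$ the set

$$p_i\bigl(\{z\in M_i(\mathbb R): F_i(z)=P_\pi\,p_i(z)\}\bigr)$$

is not null. Lemma 3(ii), applied to each coordinate, gives $F_i=P_\pi\,p_i$ on all of $M_i$. The image of $p_i$ is open, so this identity determines $\pi$. Different sorted orders thus require different sheets, and their number is at most $2^t$.

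For the upper bound, let the entries of $x$ be distinct and put

$$\Delta=1+\sum_{i<j}(x_i-x_j)^{-2},\qquad s_{ij}=\frac1{1+\exp\bigl(-n^2\Delta\,(x_i-x_j)\bigr)} .$$

We have $\Delta|x_i-x_j|\ge|x_i-x_j|+|x_i-x_j|^{-1}\ge2$. Hence $s_{ij}$ is within $e^{-2n^2}$ of $1$ if $x_i>x_j$, and within $e^{-2n^2}$ of $0$ if $x_i<x_j$.

Number the pairs $i<j$ by $\nu(i,j)=0,\dots,\binom n2-1$, and put

$$\zeta=\sum_{i<j}2^{\nu(i,j)}s_{ij}.\tag{2}$$

Let $c_\pi$ be the integer whose binary digits record the outcomes of all comparisons on $C_\pi$. For $x\in C_\pi$ we have

$$|\zeta-c_\pi|\le2^{n^2/2}e^{-2n^2}<\tfrac14 .$$

The integers $c_\pi$ are distinct, and $\zeta$ is computed by single-valued operations alone. A binary search that compares $\zeta$ with half-integers determines $\pi$ in $\lceil\log_2n!\rceil$ tests. The corresponding leaf outputs $P_\pi x$.

The last assertion follows from the lower bound and merge sort. $\Box$

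The method also applies when the output is a single number, from which the order of the input need not be recoverable.

**Theorem 12.** *Consider a logarithmic tree of weight $t$ with one output, and let $Q_1,\dots,Q_N\in\mathbb R[X,Y]$ be nonzero and pairwise coprime. Suppose that, for each $j$, the inputs $x$ on which the tree has an output $y$ with $Q_j(x,y)=0$ form a set that is not null. Then $t\ge\log_2N$.*

*In particular, the weight needed for the following functions is at least:*

*(i) $\log_2n!$ for $\sum_{i<j}|x_i-x_j|$;*

*(ii) $\log_2(n-1)!$ for the area of the convex hull of $n\ge3$ points in the plane;*

*(iii) $\log_2(n!/2)$ for the length of a Euclidean minimum spanning tree of $n$ points in the plane.*

**Proof.** As in the preceding proof, for each $j$ there is a sheet on which $Q_j(p_i,F_i)$ vanishes identically. The ideal generated by two coprime polynomials of $\mathbb R[X,Y]$ contains a nonzero polynomial $D\in\mathbb R[X]$. If two of the $Q_j$ vanished on the same sheet, we would have $D\circ p_i\equiv0$. This is impossible because $p_i$ has open image. Hence $N\le2^t$.

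(i) On $C_\pi$ the function equals $R_\pi=\sum_k(2k-n-1)X_{\pi(k)}$. These linear forms are distinct, so the polynomials $Y-R_\pi$ are pairwise coprime.

(ii) Denote the points by $(\xi_i,\eta_i)$. Each $n$-cycle $\gamma$ describes the counterclockwise order of the vertices on a nonempty open set of configurations in convex position. There the area is

$$R_\gamma=\tfrac12\sum_i\bigl(\xi_i\eta_{\gamma(i)}-\xi_{\gamma(i)}\eta_i\bigr).$$

The coefficient of $\xi_i\eta_j$ is $\frac12$ exactly when $j=\gamma(i)$. So the $(n-1)!$ polynomials $R_\gamma$ are distinct, and we use the polynomials $Y-R_\gamma$.

(iii) Let $\ell_e$ be the length of the edge $e$. Each of the $n!/2$ Hamiltonian paths $H$ is the minimum spanning tree on a nonempty open set of configurations: place the points near equally spaced positions on a line. There the output is a root of

$$Q_H=\prod_{\varepsilon\in\{\pm1\}^H}\Bigl(Y-\sum_{e\in H}\varepsilon_e\ell_e\Bigr).$$

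This is a polynomial in $Y$ and the coordinates of the points, and it is monic in $Y$.

The germs of the functions $\ell_e$ at a configuration of distinct points are linearly independent over $\mathbb R$. Indeed, a relation between them extends analytically to the connected space of all such configurations, and by continuity to $\mathbb R^{2n}$. At a configuration where only the endpoints of $e$ coincide, $\ell_e$ is the only edge length that is not differentiable. Its coefficient must therefore vanish.

Consequently the polynomials $Q_H$ of different paths have no common root over the field of rational functions of the coordinates. Being monic, they are coprime. $\Box$

All three functions can be computed in time $O(n\log n)$, the first by sorting and the others by the algorithms in [12]. Their complexity on the real RAM of Theorem 10 is therefore $\Theta(n\log n)$.

The arctangent cannot be added to Definition 8. With $\zeta$ as in (2), the number

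$$\zeta-\frac1\pi\arctan\bigl(\tan(\pi\zeta)\bigr)$$

is the integer nearest to $\zeta$, and this integer encodes the order of the input. The entries of the sorting matrix are obtained from it by interpolation polynomials. So if single-valued operations are free, one arctangent or one rounding sorts all inputs with distinct entries. A lower bound in the presence of these instructions must also charge for other nonlinear operations.

**Definition 13.** A partial function from $\mathbb R^2$ to $\mathbb R$ is *piecewise differentiable* if its graph is contained in a countable union of graphs of $C^1$ functions defined on open subsets of $\mathbb R^2$.

A *general tree* is a computation tree with the following kinds of inner nodes.

1. Affine combinations of any number of registers, with fixed real coefficients.
2. Piecewise differentiable functions of at most two registers.
3. Tests with at most three outcomes, depending on the input in an arbitrary way.

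Its *cost* is the largest number of nodes of kinds 2 and 3 on a path.

Kind 2 includes multiplication, division, roots, $\exp$, $\log$, and the trigonometric functions and their inverses. It also includes every function with countable range, hence rounding and all operations on pairs of integers.

**Theorem 14.** *A general tree of cost $t$ sorts at most $\beta^t$ orders. Thus a general tree that sorts $n$ real numbers has cost*

$$t\ \ge\ \frac{\log n!}{\log\binom{\lceil\log_2n\rceil+2}{2}}\ =\ \Bigl(\frac12-o(1)\Bigr)\frac{n\log n}{\log\log n}.$$

**Proof.** For each node of kind 2, fix countably many $C^1$ functions whose graphs cover the graph of its operation. We call them the *pieces* of that node.

To each leaf $\lambda$ we attach a linear scheme by following the path from the root to $\lambda$. An affine combination becomes a fixed step with the same linear part. A node of kind 2 becomes an adjustable step with the same arguments. Tests are omitted, and the outputs are those of $\lambda$. If the path contains $c(\lambda)$ tests, the scheme has at most $t-c(\lambda)$ adjustable steps.

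Suppose that the tree sorts the order $\pi$. Each correctly sorted input in $C_\pi$ reaches a leaf. At every node of kind 2 on its path, some piece is defined at the arguments and has the same value as the operation. There are only countably many choices of a leaf and of pieces. Hence one choice is valid on a set $W\subset C_\pi$ of correctly sorted inputs that is not null.

Composing these pieces and the affine operations gives a $C^1$ map $G$ on an open set containing $W$, with $G(x)=P_\pi x$ for $x\in W$.

By the implicit function theorem, the points at which a $C^1$ function vanishes and has nonzero gradient form a null set. Apply this to each coordinate of $G(x)-P_\pi x$. Since $W$ is not null, it contains a point $x$ with

$$DG(x)=P_\pi .$$

By the chain rule, $DG(x)$ is the matrix of the linear scheme of the chosen leaf, with the indeterminates replaced by the partial derivatives of the chosen pieces. That scheme therefore realizes $\pi$.

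The scheme depends only on the leaf, and not on $\pi$ or on the pieces. By Proposition 7, the number of sorted orders is at most

$$\sum_\lambda\beta^{\,t-c(\lambda)}\ \le\ \beta^t\sum_\lambda3^{-c(\lambda)}\ \le\ \beta^t .$$

Here we used $\beta\ge3$ and Kraft's inequality for ternary trees. Finally, $\log\beta=(2+o(1))\log\log n$, which gives the stated estimate. $\Box$
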